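\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}

\title[The $\Gamma$-limits of scalar phase field functionals]{Characterization of the $\Gamma$-Limits of Scalar Functionals with Phase Fields of Bounded Variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

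\begin{document}

\begin{abstract}
We determine all $\Gamma$-limits of scalar functionals of Ambrosio-Tortorelli type with bounded stiffness and a single sound phase. The degradation function, the potential and the convex penalization of the phase field gradient may otherwise depend arbitrarily on the small parameter. In every dimension, $\Gamma$-convergence is equivalent to the pointwise convergence of an explicit function of two real variables. The limit has a convex bulk density and a concave surface density. We characterize the pairs of densities that occur and show that each is attained with a total variation penalization. In particular, we obtain a necessary and sufficient condition for convergence to the Mumford-Shah functional.
\end{abstract}

\maketitle

\section{Introduction}

In its weak form and without fidelity term, the functional of D.~Mumford and J.~Shah \cite{MS} reads
\begin{equation}\label{MS}
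 \alpha\int_\Om|\nabla u|^2\dd x+\gamma\HH^{n-1}(S_u),
\end{equation}
where $\Om\subset\R^n$, $\alpha,\gamma>0$, and $S_u$ is the discontinuity set of $u$. It serves as a model for image segmentation and for antiplane brittle fracture. For computations, $S_u$ is commonly replaced by a phase field $v\colon\Om\to[0,1]$, and one minimizes
\begin{equation}\label{Feps}
 F_\eps(u,v)=\int_\Om f_\eps(v)|\nabla u|^2+V_\eps(v)+\psi_\eps(|\nabla v|)\dd x+c_\eps|\D^sv|(\Om).
\end{equation}
Here $\psi_\eps$ is convex with slope $c_\eps\in[0,\infty]$ at infinity, and $\D^sv$ is the singular part of $\D v$.

L.~Ambrosio and V.~M.~Tortorelli \cite{AT} proved $\Gamma$-convergence to \eqref{MS} for $f_\eps(t)=t^2+\eta_\eps$, $V_\eps(t)=(1-t)^2/(4\eps)$, $\psi_\eps(p)=\eps p^2$ and $\eta_\eps/\eps\to0$; see \cite{Bra} for variants. S.~Belz and K.~Bredies \cite[Theorem~3.2]{BB} treated $\psi_\eps$ of linear growth, so that $v$ may jump. They take $f_\eps=f+\eta_\eps$, and they tie $V_\eps$ to $\psi_\eps$ by an inequality between convex conjugates which forces $\gamma=2\lim c_\eps$.

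Other coefficients lead to other limits. G.~Dal Maso and F.~Iurlano \cite{DI,Iur} obtained affine cohesive laws and Hencky plasticity from larger values of $\eta_\eps$. S.~Conti, M.~Focardi and F.~Iurlano \cite{CFI16} obtained bounded continuous cohesive laws by letting the shape of $f_\eps$ depend on $\eps$. The work closest to ours is that of R.~Alessi, F.~Colasanto and M.~Focardi. In \cite{ACF1} they unify many models in dimension one, with $f_\eps(t)=\varphi(\eps k(t))$, $V_\eps(t)=\omega(1-t)/(4\eps)$ and $\psi_\eps(p)=\eps p^2$. In \cite{ACF2} they prove that the surface density is concave under monotonicity conditions on an auxiliary function, and they construct models for a class of bounded concave laws. Vector-valued versions are studied in \cite{CFI24,CFI25,Col}. These convergence theorems give sufficient conditions for a prescribed dependence on $\eps$.

In this paper we prescribe no such dependence and assume no monotonicity of $f_\eps$ or $V_\eps$. We attach to the coefficients an explicit function $\Theta_\eps$ of two variables and prove that $F_\eps$ $\Gamma$-converges \emph{if and only if} $\Theta_\eps$ converges pointwise. The limit is always of the form
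\[
 \int_\Om h(|\nabla u|)\dd x+\sigma_\infty|\D^cu|(\Om)+\int_{S_u}\theta(u^+-u^-)\dd\HH^{n-1},
\]
with $h$ and $\theta$ computed from $\lim\Theta_\eps$, and we describe exactly which pairs $(h,\theta)$ arise. As consequences we get a sharp form of the theorem in \cite{BB}, and the concavity of the surface densities of \cite{ACF1} without additional conditions. Our results concern scalar $u$ and isotropic energies; they do not contain the vectorial theorems just mentioned.

Section~\ref{prelim} fixes the notation. Section~\ref{main} contains the main result, Theorem~\ref{thm}, and its corollaries, and Section~\ref{proof} contains its proof. In Section~\ref{examples} we compare with earlier results and show that our hypotheses cannot be omitted. A density result is proved in the appendix.

\section{Preliminaries and Notation}\label{prelim}

Throughout, $\Om\subset\R^n$, $n\ge1$, is non-empty, open and bounded with Lipschitz boundary. We write $A_\delta$ for the open $\delta$-neighborhood of a set $A$ and $u^K=(-K)\vee u\wedge K$ for truncations, and we agree that $0\cdot\infty=0$.

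\subsection{$\Gamma$-convergence}
All $\Gamma$-limits are taken in $L^1(\Om)\times L^1(\Om)$. We refer to \cite{Dal} for the definitions and recall that the upper $\Gamma$-limit is lower semi-continuous.

\subsection{Functions of bounded variation}
We use the notation of \cite{AFP}. For $u\in\BV$, the approximate gradient is $\nabla u$, the Cantor part is $\D^cu$, the normal to $S_u$ is $\nu_u$, and $[u]=u^+-u^-\ge0$. For a unit vector $\nu$ and $y\in\nu^\perp$, let $u_y(t)=u(y+t\nu)$ and $A^y=\{t:y+t\nu\in A\}$. By \cite[Section~3.11]{AFP}, almost every $u_y$ is of bounded variation, and for open $A$ and Borel functions $\phi\ge0$,
\begin{equation}\label{slicing}
\begin{aligned}
 \int_{\nu^\perp}|\D u_y|(A^y\setminus S_{u_y})\dd y&=\int_A|\nabla u\cdot\nu|\dd x+|\D^cu\cdot\nu|(A),\\
 \int_{\nu^\perp}\sum_{t\in S_{u_y}\cap A^y}\phi([u_y](t))\dd y&=\int_{S_u\cap A}\phi([u])|\nu_u\cdot\nu|\dd\HH^{n-1}.
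\end{aligned}
\end{equation}
By $\PP$ we denote the compactly supported functions on $\R^n$ that are affine on each component of the complement of finitely many hyperplanes.

\subsection{Convex functions}
A concave function $\phi\ge0$ on $[0,\infty)$ is non-decreasing and subadditive, and it satisfies
\begin{equation}\label{conc}
 \phi(\lambda z)\le\lambda\phi(z)\quad\text{for }\lambda\ge1.
\end{equation}
For convex $h\colon[0,\infty)\to[0,\infty)$ with $h(0)=0$ and for $M>0$, set
\[
 \sigma_M(h)=\inf_{\xi>0}\frac{h(\xi)+M}{\xi}.
\]
Since $h$ is the supremum of its tangent lines,
\begin{equation}\label{dual}
 h(\xi)=\sup_{M>0}\bigl(\sigma_M(h)\xi-M\bigr),\qquad \lim_{\xi\to\infty}\frac{h(\xi)}\xi=\sup_{M>0}\sigma_M(h).
\end{equation}
Conversely, let $M\mapsto\sigma_M\ge0$ be concave and let $h(\xi)=\sup_{M>0}(\sigma_M\xi-M)$ be finite. Then $\sigma_M(h)=\sigma_M$. Indeed, ``$\ge$'' is clear. If $k\ge0$ is a supergradient at $M$, then ``$\le$'' follows by testing with $\xi=1/k$, or with $\xi\to\infty$ if $k=0$.

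We call a pair $(h,\theta)$ \emph{admissible} if
\begin{enumerate}
\item $h\colon[0,\infty)\to[0,\infty)$ is convex, $h(\sqrt{\,\cdot\,})$ is concave, and $h(\xi)\le C\xi^2$ for some $C$;
\item $\theta\colon[0,\infty)\to[0,\infty]$ is concave and non-decreasing with $\theta(0)=0$;
\item $\lim_{\xi\to\infty}h(\xi)/\xi=\lim_{z\to0}\theta(z)/z=:\sigma_\infty\in[0,\infty]$.
\end{enumerate}
The function $\theta$ may be discontinuous at $0$, and it may equal $\infty$ on all of $(0,\infty)$. For bounded $u\in\BV$ we set
\[
 E(u;A)=\int_Ah(|\nabla u|)\dd x+\sigma_\infty|\D^cu|(A)+\int_{S_u\cap A}\theta([u])\dd\HH^{n-1}.
\]
If $\sigma_\infty>0$, we define $F_{h,\theta}(u,1)=\sup_KE(u^K;\Om)$ for those $u\in L^1(\Om)$ whose truncations all lie in $\BV(\Om)$. If $\sigma_\infty=0$, we define $F_{h,\theta}(u,1)=0$ for all $u$. In all other cases $F_{h,\theta}(u,v)=\infty$. For $h(\xi)=\alpha\xi^2$ and $\theta=\gamma$ on $(0,\infty)$ this is \eqref{MS} on $\mathrm{GSBV}^2(\Om)\cap L^1(\Om)$.

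\section{Main Result}\label{main}

For small $\eps>0$, let $f_\eps,V_\eps\colon[0,1]\to[0,\infty)$ be continuous with $V_\eps(1)=0$. Let $\psi_\eps\colon[0,\infty)\to[0,\infty]$ be convex, lower semi-continuous and finite near $0$, with $\psi_\eps(0)=0$, and let $c_\eps=\lim_{p\to\infty}\psi_\eps(p)/p$. We define $F_\eps$ by \eqref{Feps} on $H^1(\Om)\times\BV(\Om;[0,1])$ and by $\infty$ elsewhere. Its localization to a set $A$ is $F_\eps(u,v;A)$. Put
\[
 w_\eps(m)=\inf_{p>0}\frac{m+\psi_\eps(p)}p\quad(m\ge0),\qquad
 \rho_\eps(t)=\int_t^1w_\eps(1+V_\eps(s))\dd s.
\]
The function $w_\eps$ is concave, continuous and at most $c_\eps$. For instance, $w_\eps=c$ if $\psi_\eps(p)=cp$, and $w_\eps(m)=2\sqrt{\eps m}$ if $\psi_\eps(p)=\eps p^2$.

\begin{assumption}\label{ass}
There is $\Lambda>0$ such that
\begin{enumerate}[label={[H\arabic*]}]
\item\label{H1} $f_\eps\le\Lambda$ for all $\eps$.
\end{enumerate}
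Moreover, as $\eps\to0$,
\begin{enumerate}[resume,label={[H\arabic*]}]
\item\label{H2} $V_\eps\to\infty$ uniformly on $[0,T]$ for every $T<1$;
\item\label{H3} $\sup\{\rho_\eps(t):V_\eps(t)\le R\}\to0$ for every $R>0$.
\end{enumerate}
\end{assumption}

Condition \ref{H2} forces $v\to1$ along sequences of bounded energy. Condition \ref{H3} says that there is only one sound phase: states of bounded potential can be joined to $1$ at vanishing cost. It follows from \ref{H2} whenever the functions $w_\eps(1+V_\eps)$ are equi-integrable on $[0,1]$. In particular, it is automatic in the setting $\sup_\eps c_\eps<\infty$ of \cite{BB}.

For $\tau,M>0$ and $z\ge0$ we define
\begin{gather}
 \Sigma_\eps(t,M)=2\sqrt{f_\eps(t)(M+V_\eps(t))},\qquad s_\eps(\tau,M)=\max\{t:\Sigma_\eps(t,M)\le\tau\},\notag\\
 B_\eps(\tau,M)=2\int_{s_\eps(\tau,M)}^1w_\eps\Bigl(M+V_\eps(t)-\frac{\tau^2}{4f_\eps(t)}\Bigr)\dd t,\label{B}\\
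 \Theta_\eps(z,M)=\inf_{\tau>0}\bigl(\tau z+B_\eps(\tau,M)\bigr),\label{Theta}
\end{gather}
where $B_\eps(\tau,M)=\infty$ if $\Sigma_\eps(\cdot,M)>\tau$ on $[0,1]$. One may think of $B_\eps$ as the barrier against crack nucleation at stress $\tau$ when length has the price $M$. It is non-increasing in $\tau$ and vanishes for $\tau\ge\Sigma_\eps(1,M)$.

\begin{theorem}\label{thm}
Let Assumption~\ref{ass} hold and let $\eps_j\to0$.
\begin{enumerate}
\item The functionals $F_{\eps_j}$ $\Gamma$-converge if and only if $\Theta_{\eps_j}$ converges pointwise on $(0,\infty)^2$. This is always the case along a subsequence.
\item If $\Theta_{\eps_j}\to\Theta$, then the $\Gamma$-limit is $F_{h,\theta}$ for the admissible pair
\begin{equation}\label{htheta}
 \theta(z)=\sup_{M>0}\Theta(z,M),\qquad h(\xi)=\sup_{M>0}(\sigma_M\xi-M),
\end{equation}
where $\sigma_M=\lim_{z\to0}\Theta(z,M)/z$. Conversely, a given admissible pair $(h,\theta)$ yields the $\Gamma$-limit if and only if
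\begin{equation}\label{crit}
 \Theta_{\eps_j}(z,M)\to\min\{\theta(z),\sigma_M(h)z\}\quad\text{for all }z,M>0.
\end{equation}
\end{enumerate}
Furthermore:
\begin{enumerate}[resume]
\item For every admissible pair, $F_{h,\theta}$ is the $\Gamma$-limit of a family
\[
 \int_\Om f_\eps(v)|\nabla u|^2\dd x+\frac{c_\eps}\eps\int_\Om(1-v)\dd x+c_\eps|\D v|(\Om)
\]
satisfying Assumption~\ref{ass}, with $f_\eps$ non-decreasing. If $0<\sup\theta<\infty$, one can take $c_\eps=\frac12\sup\theta$.
\end{enumerate}
\end{theorem}

For the Mumford-Shah functional the criterion can be stated in terms of $B_\eps$ alone.

\begin{corollary}\label{corMS}
Let Assumption~\ref{ass} hold and let $\alpha,\gamma>0$. Then $F_\eps$ $\Gamma$-converges to \eqref{MS} if and only if, for every $M>0$,
\[
 \lim_{\eps\to0}B_\eps(\tau,M)=\begin{cases}\gamma&\text{for }0<\tau<2\sqrt{\alpha M},\\0&\text{for }\tau>2\sqrt{\alpha M}.\end{cases}
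\]
\end{corollary}

\begin{proof}
Here $\sigma_M=2\sqrt{\alpha M}$, and \eqref{crit} reads $\Theta_\eps\to\min\{\gamma,\sigma_Mz\}$. By the monotonicity of $B_\eps$,
\[
 \min\{B_\eps(\tau,M),\tau z\}\le\Theta_\eps(z,M)\le\tau z+B_\eps(\tau,M).
\]
This proves sufficiency. Conversely, assume \eqref{crit}. The left inequality gives $\limsup B_\eps\le\gamma$ (take $z$ large) and $B_\eps\to0$ for $\tau>\sigma_M$ (take $z$ small). The right one, with $z=\gamma/\sigma_M$, gives
\begin{equation}\label{Blow}
 \liminf_{\eps\to0}B_\eps(\tau,M)\ge\gamma(1-\tau/\sigma_M).
\end{equation}

Let $\tau<\sigma_M$, $M'>M\vee1$ and $\lambda>0$. Let $t_\eps$ be the smallest $t$ with $V_\eps(t)\le M'/\lambda$, so that $\rho_\eps(t_\eps)\to0$. As $B_\eps(\tau,M)$ is finite and stays away from $0$, we have $s_\eps(\tau,M)<t_\eps$ for small $\eps$. On $[0,t_\eps)$ there holds $M'+V_\eps\le(1+\lambda)(M+V_\eps)$. For $\tau'=\tau\sqrt{1+\lambda}$ this yields $s_\eps(\tau',M')\ge s_\eps(\tau,M)$ and, by \eqref{conc},
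\[
 B_\eps(\tau',M')\le(1+\lambda)B_\eps(\tau,M)+2M'\rho_\eps(t_\eps).
\]
We apply \eqref{Blow} to $(\tau',M')$ and let $M'\to\infty$ and $\lambda\to0$. This gives $\liminf B_\eps(\tau,M)\ge\gamma$.
\end{proof}

For a fixed degradation function, as in \cite{BB}, two numbers determine the limit.

\begin{corollary}\label{corfix}
Let $f_\eps=f+\eta_\eps$ with $0\le\eta_\eps\to0$, where $f$ is continuous, $f(0)=0$ and $f>0$ on $(0,1]$. Assume \ref{H2}, and let the functions $w_\eps(1+V_\eps)$ be equi-integrable. Set
\[
 \gamma_\eps=2\rho_\eps(0),\qquad\kappa_\eps=2\min_{[0,1/2]}\sqrt{f_\eps V_\eps}.
\]
If $\gamma_\eps\to\gamma$ and $\kappa_\eps\to\kappa\in[0,\infty]$, then $F_\eps$ $\Gamma$-converges to $F_{h,\theta}$, where $\theta(z)=\gamma+\kappa z$ for $z>0$ and
\[
 h(\xi)=f(1)\xi^2\ \text{ if }\gamma>0,\qquad h(\xi)=\sup_{0\le\tau\le\kappa}\Bigl(\tau\xi-\frac{\tau^2}{4f(1)}\Bigr)\ \text{ if }\gamma=0.
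\]
In particular, $F_\eps$ $\Gamma$-converges to \eqref{MS} if and only if $\alpha=f(1)$, $\gamma_\eps\to\gamma$ and $\kappa_\eps\to0$.
\end{corollary}

\begin{proof}
If $\tau>2\sqrt{f(1)M}$, then $B_\eps(\tau,M)=0$ for small $\eps$. Let $\tau<2\sqrt{f(1)M}$ and $\delta>0$. For small $\eps$ we have $\Sigma_\eps>\tau$ on $[\delta,1]$: near $1$ by the continuity of $f$, and elsewhere by \ref{H2}. On $[0,1/2]$ we have $\Sigma_\eps=(2+o(1))\sqrt{f_\eps V_\eps}$ uniformly. Hence $B_\eps=\infty$ eventually if $\tau<\kappa$, whereas $s_\eps\to0$ if $\tau>\kappa$.

In the latter case the argument of $w_\eps$ in \eqref{B} equals $(1+o(1))(1+V_\eps)$ locally uniformly in $(0,1)$. Thus $B_\eps\to\gamma$, by \eqref{conc} and equi-integrability. Since $B_\eps$ is monotone in $\tau$, it follows that
\[
 \Theta_\eps(z,M)\to\min\{\gamma+\kappa z,\ 2\sqrt{f(1)M}\,z\},
\]
and \eqref{htheta} gives $h$ and $\theta$. The last claim follows by passing to subsequences along which $\gamma_\eps$ and $\kappa_\eps$ converge.
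\end{proof}

Finally, we add the fidelity term of image segmentation.

\begin{corollary}
Let Assumption~\ref{ass} hold and let $F_\eps$ $\Gamma$-converge to $F_{h,\theta}$ with $\theta\not\equiv0$. For $g\in L^\infty(\Om)$ and $\beta>0$, let $G_\eps$ and $G$ be obtained by adding $\frac\beta2\int_\Om|u-g|^2\dd x$. Then $\inf G_\eps\to\min G$. Every sequence with $\eps_j\to0$ and $G_{\eps_j}(u_j,v_j)-\inf G_{\eps_j}\to0$ has a subsequence converging in $L^2\times L^1$ to a minimizer of $G$.
\end{corollary}

\begin{proof}
Let $K>\|g\|_\infty$. Replacing $u$ by $u^K$ lowers $G_\eps$ and $G$ by at least $\frac\beta2\|u-u^K\|_2^2$. So we may work in $\{|u|\le K\}$, where the fidelity term is continuous in $L^1$. The energies are bounded by comparison with $(0,1)$, and $v_j\to1$.

By \eqref{crit} and concavity there is $c>0$ with $\Theta_{\eps_j}(z,1)\ge cz$ on $[0,2K]$ for large $j$. Estimate \eqref{key} below then gives $\|u_j(\cdot+y)-u_j\|_{L^1(A)}\le C|y|+o(1)$ as $j\to\infty$, for $A\Subset\Om$ and uniformly in small $y$. By the Kolmogorov-Riesz theorem $(u_j)$ is precompact, and the claims follow from $\Gamma$-convergence.
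\end{proof}

\section{Proof of Theorem~\ref{thm}}\label{proof}

We first solve a one-dimensional problem exactly (Proposition~\ref{oneD}). It leads to the $\liminf$-inequality through an estimate on difference quotients (Proposition~\ref{liminf}). Its almost optimal profiles also generate the recovery sequences, both in the bulk and at the jumps (Proposition~\ref{limsup}).

A \emph{profile} of length $L$ and opening $z$ is a Lipschitz pair $(u,v)\colon[0,L]\to\R\times[0,1]$ with $u$ non-decreasing, $u(0)=0$, $u(L)=z$ and $v(0)=v(L)=1$. Its \emph{energy} is $e=F_\eps(u,v;(0,L))$. It is \emph{symmetric} if $u'$ and $v$ are even about $L/2$. The next proof combines the argument of Modica and Mortola (see \cite{Mod}) with duality in $u'$. Sorting competitors by the minimum of $v$ is also the starting point of \cite{ACF2}.

\begin{proposition}\label{oneD}
Fix $\eps$ and $M>0$. If $I=(x_1,x_2)$, $u\in H^1(I)$ and $v\colon\bar I\to[0,1]$ is Lipschitz, then
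\begin{multline}\label{1Dlow}
 \Theta_\eps(|u(x_2)-u(x_1)|,M)\le F_\eps(u,v;I)+M(x_2-x_1)\\+(1\vee M)\bigl(\rho_\eps(v(x_1))+\rho_\eps(v(x_2))\bigr).
\end{multline}
For $z>0$ we have $\Theta_\eps(z,M)=\inf(e+ML)$, where the infimum runs over all profiles of opening $z$, or only over the symmetric ones.
\end{proposition}

\begin{proof}
We omit $\eps$ and write $\Sigma=\Sigma(\cdot,M)$. Let $z=|u(x_2)-u(x_1)|$, $s=\min v$ and $\tau_0=\min_{[s,1]}\Sigma$. On $[s,1]$ put $m=M+V-\tau_0^2/(4f)\ge0$, where the last term is omitted if $\tau_0=0$. Then
\[
 f(v)|u'|^2+V(v)+M+\psi(|v'|)\ge\tau_0|u'|+m(v)+\psi(|v'|)\ge\tau_0|u'|+w(m(v))|v'|.
\]
The function $v$ travels from $v(x_1)$ to $s$ and from there to $v(x_2)$. Moreover, $w(m)\le(1\vee M)w(1+V)$ by \eqref{conc}. So the right-hand side of \eqref{1Dlow} is at least $\tau_0z+2\int_s^1w(m)\dd t$. For $\tau>\tau_0$ we have $s(\tau,M)\ge s$, so this is at least $\tau_0z+B(\tau,M)\ge\Theta(z,M)-(\tau-\tau_0)z$. Letting $\tau\to\tau_0$ proves \eqref{1Dlow}, and with it $\Theta\le\inf(e+ML)$.

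For the converse let $B(\tau,M)<\infty$, $s=s(\tau,M)$ and $\lambda>0$. Consider a piece on which $v=s$ and $u$ increases affinely by $z'$. Optimizing its length, its contribution to $e+ML$ can be brought arbitrarily close to
\begin{equation}\label{plateau}
 \inf_{\ell>0}\bigl(f(s)z'^2/\ell+(M+V(s))\ell\bigr)=\Sigma(s)z'\le\tau z'.
\end{equation}
This settles the case $s=1$.

If $s<1$, then $\Sigma\ge\tau$ on $[s,1]$. There $f>0$, and $m=M+V-\tau^2/(4f)$ is continuous and non-negative. By compactness there is a step function $p>0$ on $[s,1]$ with $m+\psi(p)\le(w(m)+\lambda)p$. Starting from $(u,v)=(0,1)$, let
\[
 v'=-p(v),\qquad u'=\frac{\tau}{2f(v)}.
\]
Along this path the integrand of $e+ML$ equals $\tau u'+m(v)+\psi(|v'|)$, which is at most $\tau u'+(w(m(v))+\lambda)|v'|$. Stop as soon as $u=z/2$ or $v=s$. If then $u<z/2$, complete $u$ to $z/2$ by a piece that is optimal in \eqref{plateau} up to $\lambda$. By reflection we get a symmetric profile with $e+ML\le\tau z+B(\tau,M)+4\lambda$.
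\end{proof}

By \eqref{Theta}, $\Theta_\eps$ is concave in $z$, and by Proposition~\ref{oneD} it is concave in $M$. Also
\[
 0\le\Theta_\eps(z,M)\le2\sqrt{\Lambda M}\,z,\qquad\Theta_\eps(2z,4M)\le4\Theta_\eps(z,M),
\]
where the second bound follows by doubling $u$. Hence the $\Theta_\eps$ are locally equi-Lipschitz on $[0,\infty)\times(0,\infty)$, and every sequence has a locally uniformly convergent subsequence.

From now on we write $j$ for the index $\eps_j$. Up to the end of Proposition~\ref{limsup} we assume $\Theta_j\to\Theta$ and define $\sigma_M$, $h$, $\theta$ as in \eqref{htheta}. Then $\sigma_M$ is concave in $M$, with $\sigma_M\le2\sqrt{\Lambda M}$ and $\sigma_{4M}\le2\sigma_M$. Consequently $h$ is convex and
\begin{equation}\label{hprop}
 0\le h(\xi)\le\Lambda\xi^2,\qquad h(2\xi)\le4h(\xi),\qquad\sigma_M(h)=\sigma_M.
\end{equation}
The function $\theta$ is concave as an increasing limit of concave functions, and $\sup_z\theta(z)/z=\sup_M\sigma_M$. So $(h,\theta)$ has all properties of an admissible pair, except possibly the concavity of $h(\sqrt{\,\cdot\,})$, which we check later. If $\sigma_\infty>0$, then $\sigma_M>0$ for every $M$ by \eqref{conc}.

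\begin{proposition}\label{liminf}
If $(u_j,v_j)\to(u,v)$ in $L^1\times L^1$, then $F_{h,\theta}(u,v)\le\liminf_jF_j(u_j,v_j)$.
\end{proposition}

\begin{proof}
We may assume that $F_j(u_j,v_j)$ is bounded and converges. Then $v=1$ by \ref{H2}, and we may assume $\sigma_\infty>0$. As truncation lowers the energy, we may also assume $|u_j|\le K$. Up to a subsequence, the measures $\mu_j=F_j(u_j,v_j;\cdot)$ converge weakly* in $\Om$ to some $\mu$.

Let $M>0$ and $|\nu|=1$, and let $A$ be open with $A_{3\delta}\subset\Om$. We claim that
\begin{equation}\label{key}
 \int_A\Theta_j(|u_j(x+\delta\nu)-u_j(x)|,M)\dd x\le\delta\bigl(\mu_j(A_{2\delta})+M\LL^n(A)\bigr)+r_j,
\end{equation}
where $r_j=C\int_\Om\rho_j(v_j)\wedge1\dd x$ and $C$ depends only on $K,M,\Lambda$. If $v_j$ is smooth, we apply \eqref{1Dlow} on the segments $[x,x+\delta\nu]$ and integrate over $x\in A$. The endpoint terms may be truncated because the left-hand side of \eqref{1Dlow} is at most $4K\sqrt{\Lambda M}$. This gives \eqref{key} with $A_\delta$ in place of $A_{2\delta}$.

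A general $v_j$ is replaced by its mollifications $\tilde v$ at scales tending to $0$. Jensen's inequality and $\psi_j(p+q)\le\psi_j(p)+c_jq$ give
\[
 \int_{A_\delta}\psi_j(|\nabla\tilde v|)\dd x\le\int_{A_{2\delta}}\psi_j(|\nabla v_j|)\dd x+c_j|\D^sv_j|(A_{2\delta}),
\]
and the other terms converge by dominated convergence. This proves \eqref{key}. Since $\LL^n(\{V_j(v_j)>R\})\le C/R$ for every $R$, condition \ref{H3} yields $r_j\to0$. Therefore
\begin{equation}\label{key2}
 \frac1\delta\int_A\Theta(|u(x+\delta\nu)-u(x)|,M)\dd x\le\mu(\overline{A_{2\delta}})+M\LL^n(A).
\end{equation}
As $\Theta(z,M)\ge cz$ on $[0,2K]$ for some $c>0$, it follows that $u\in\BV(\Om)$.

Next let $g$ be of bounded variation in a neighborhood of the closure of a bounded open set $I\subset\R$. We show that
\begin{multline}\label{dq}
 \liminf_{\delta\to0}\frac1\delta\int_I\Theta(|g(t+\delta)-g(t)|,M)\dd t\\
 \ge\sigma_M|\D g|(I\setminus S_g)+\sum_{t\in S_g\cap I}\Theta([g](t),M).
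\end{multline}
Given $\tau<\sigma_M$, choose $z_0>0$ with $\Theta(z,M)\ge\tau z$ on $[0,z_0]$. Let $J\subset S_g\cap I$ be a finite set containing all jumps in $I$ of size at least $z_0$. For $t\in J$, the interval $(t-\delta,t)$ contributes $\Theta([g](t),M)$ in the limit. On an open set $I'\Subset I\setminus J$ the increments are at most $z_0$ for small $\delta$. By lower semi-continuity of the variation, $I'$ contributes at least $\tau|\D g|(I')$. Enlarging $I'$ and $J$ and letting $\tau\to\sigma_M$ gives \eqref{dq}.

We apply \eqref{dq} to the slices of $u$ in \eqref{key2}. With Fatou's lemma, \eqref{slicing} and inner approximation of open sets we obtain, as measures on $\Om$,
\[
 \mu\ge(\sigma_M|\nabla u\cdot\nu|-M)\LL^n+\sigma_M|\D^cu\cdot\nu|+\Theta([u],M)|\nu_u\cdot\nu|\,\HH^{n-1}\llcorner S_u.
\]
The measures $\LL^n$, $|\D^cu|$ and $\HH^{n-1}\llcorner S_u$ are mutually singular. Taking the supremum of the three densities over countable dense sets of $M$ and $\nu$ yields $\mu(\Om)\ge E(u;\Om)$.
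\end{proof}

The bulk energy is recovered by repeating the following profile periodically.

\begin{lemma}\label{laminate}
Let $\xi,\lambda>0$. For all large $j$ there is a profile of length $L\le\lambda$, opening $\xi L$ and energy at most $(h(\xi)+\lambda)L$.
\end{lemma}

\begin{proof}
Fix $\kappa,y>0$. Let $M_i=i\kappa$ for $i=1,\dots,k$, with $k$ so large that $h(\xi)+\kappa\le\kappa M_k$. We have $\Theta(\xi y,M)\le\sigma_M\xi y\le(h(\xi)+M)y$. So for large $j$ there are profiles $P_i$ of opening $\xi y$, length $L_i$ and energy $e_i$ with
\begin{equation}\label{Pi}
 e_i\le(h(\xi)+\kappa)y+M_i(y-L_i).
\end{equation}
Thus $L_k\le(1+\kappa)y$, and $L_i\le Cy$ for all $i$, where $C=2+h(\xi)/\kappa$.

Fix an integer $N\ge C/\kappa$ and concatenate $N$ copies of $P_1$. Replace them one at a time by $P_2$, then one at a time by $P_3$, and so on. Stop as soon as the total length $\ell$ is at most $(1+\kappa)Ny$; this happens at the latest with $N$ copies of $P_k$. If no replacement was made, \eqref{Pi} bounds the total energy by $(h(\xi)+2\kappa)Ny$. Otherwise $\ell\ge(1+\kappa)Ny-Cy\ge Ny$, and only two consecutive profiles $P_i,P_{i+1}$ occur. Then \eqref{Pi} bounds the total energy by
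\[
 (h(\xi)+2\kappa)Ny+M_i(Ny-\ell)\le(h(\xi)+2\kappa)Ny.
\]
Extend the result by constants to the length $L=(1+\kappa)Ny$ and multiply $u$ by $1+\kappa$. The opening is now $\xi L$, and the energy is at most $(1+\kappa)(h(\xi)+2\kappa)L$. It remains to choose first $\kappa$ and then $y$ small.
\end{proof}

\begin{proposition}\label{limsup}
There holds $\Gamma\text{-}\limsup_jF_j\le F_{h,\theta}$.
\end{proposition}

\begin{proof}
It suffices to prove
\begin{equation}\label{upP}
 \Gamma\text{-}\limsup_jF_j(u,1)\le E(u;\bar\Om)\quad\text{for }u\in\PP.
\end{equation}
Indeed, if $\sigma_\infty>0$, the claim then follows from lower semi-continuity, Lemma~\ref{density} and truncation. If $\sigma_\infty=0$, it follows from the density of $\PP$ in $L^1(\Om)$. So let $u\in\PP$ with $E(u;\bar\Om)<\infty$, and let $0<\lambda<1$.

\emph{Step 1: separating the faces.} Add a fine grid to the hyperplanes defining $u$. Let $S_1,\dots,S_m$ be those relatively open $(n-1)$-dimensional faces of the resulting partition which meet $\Om$ and on which the jump is not identically zero. Put $z_i=\sup_{S_i}[u]$. The signed jump is affine on each face, and $\theta$ is continuous on $(0,\infty)$ unless it is infinite there, in which case $m=0$. By dominated convergence, a sufficiently fine grid gives
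\[
 \sum_i\theta(z_i)\HH^{n-1}(S_i)\le\int_{S_u\cap\bar\Om}\theta([u])\dd\HH^{n-1}+\lambda.
\]
The relative boundaries of the $S_i$ lie in finitely many subspaces of codimension two, so they have zero $H^1$-capacity (compare \cite{CT}). Hence there is a Lipschitz function $\zeta$ with values in $[0,1]$ which vanishes near them and equals $1$ outside an arbitrarily small neighborhood of them, with $\|\nabla\zeta\|_2$ arbitrarily small. Put $\tilde u=\zeta u$. Its signed jump $g_i$ on $S_i$ is Lipschitz, satisfies $|g_i|\le z_i$, and is supported in a compact convex set $K_i\subset S_i$. The $K_i$ are pairwise disjoint.

We choose $\zeta$ and finitely many disjoint closed cubes $Q\subset\Om\cap\{\zeta=1\}$, not meeting the hyperplanes, as follows. On each $Q$ we have $\nabla u=\xi\nu$, with $\xi>0$ and $\nu$ a unit vector parallel to an edge of $Q$, and
\[
 \|\tilde u-u\|_{L^1(\Om)}+\int_{\Om\setminus\bigcup Q}|\nabla\tilde u|^2\dd x\le\lambda.
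\]
We set $(u_j,v_j)=(\tilde u,1)$, except near the $K_i$ and in the cubes. This part costs at most $\Lambda\lambda$. In Steps 2 and 3, the constants $C$ may depend on $\lambda$ and on the sets and cutoff functions chosen, but not on $j$ or on the profiles.

\emph{Step 2: the jumps.} Let $M$ be large. For large $j$ there is a symmetric profile of opening $z_i$ with $e+ML\le\theta(z_i)+\lambda$; in particular $L\le C/M$. Center it so that $\bar u$ is odd and $\bar v$ is even, and extend it by constants to $\R$. Take coordinates with $K_i\subset\{x_n=0\}$ and $g_i=\tilde u(\cdot,0^+)-\tilde u(\cdot,0^-)$ on $S_i$, and extend $g_i$ by zero. With $d=\dist(\cdot,K_i)$, define on $\{d<L\}$
\[
 u_j=\tilde u+g_i(x')\Bigl(\frac{\bar u(x_n)}{z_i}-\frac12\operatorname{sign}x_n\Bigr),\qquad v_j=\bar v(d).
\]
For large $M$ these regions are disjoint from each other and from the cubes. The jump on $S_i$ has been removed, and $(u_j,v_j)=(\tilde u,1)$ where $d\ge L/2$. Since $d=|x_n|$ wherever $g_i(x')\ne0$, we have $|\nabla u_j|\le\bar u'(d)+C$. By Steiner's formula, $\HH^{n-1}(\{d=r\})\le2\HH^{n-1}(K_i)+Cr$ for $r\le1$. Young's inequality, \ref{H1} and the coarea formula thus bound the energy in $\{d<L\}$ by
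\[
 (1+\lambda)(\theta(z_i)+\lambda)\HH^{n-1}(S_i)+C/M.
\]

\emph{Step 3: the bulk.} In each $Q$ choose a smaller concentric cube $Q'$ and $\chi\in C_c^\infty(Q';[0,1])$, such that the sum over all cubes of $\xi^2\LL^n(Q\setminus\{\chi=1\})$ is at most $\lambda$. By Lemma~\ref{laminate}, for large $j$ there is a profile $(\bar u,\bar v)$ of length $L\le1/M$, opening $\xi L$ and energy at most $(h(\xi)+\lambda)L$. Extend it to $\R$ so that $\bar u'$ and $\bar v$ are $L$-periodic; then $|\bar u(t)-\xi t|\le\xi L$. Let $t_0\in[0,L]$ be a minimum point of $\bar v$, and let $\hat v(r)=\bar v((t_0+r)\wedge L)$. On $Q$ define
\[
 u_j=u+\chi\,\bigl(\bar u(x\cdot\nu)-\xi\,x\cdot\nu\bigr),\qquad v_j=\bar v(x\cdot\nu)\vee\hat v(\dist(x,Q')).
\]
For large $M$ this equals $(u,1)$ near $\partial Q$. On $Q'$ we have $v_j=\bar v(x\cdot\nu)$ and $|\nabla u_j|\le\chi\bar u'+(1-\chi)\xi+CL$. On $Q\setminus Q'$ we have $|\nabla u_j|=\xi$, and $V_j(v_j)+\psi_j(|\nabla v_j|)$ is at most the sum of the corresponding terms for the two functions in the maximum. By the coarea formula the second of them contributes at most $CL$. So the energy in $Q$ is at most
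\[
 (1+\lambda)\Bigl((h(\xi)+\lambda)\LL^n(Q)+\Lambda\xi^2\LL^n(Q\setminus\{\chi=1\})\Bigr)+C/M.
\]

We have $u_j\in H^1(\Om)$ and $\|u_j-\tilde u\|_{L^1}\le C/M$. For $M$ large and then all large $j$, summing the estimates gives
\[
 F_j(u_j,v_j)\le E(u;\bar\Om)+C'\lambda,\qquad\|u_j-u\|_{L^1}\le2\lambda,
\]
with $C'$ independent of $\lambda$. Moreover $v_j\to1$ by \ref{H2}. A diagonal argument proves \eqref{upP}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
Suppose that $\Theta_j\to\Theta$. By Propositions~\ref{liminf} and~\ref{limsup}, the $\Gamma$-limit is $F_{h,\theta}$.

\emph{Admissibility.} Let $(u_j,v_j)$ be a recovery sequence for $x\mapsto\xi_0x_1$, where $\xi_0>0$. Along a subsequence, the first term of the energy converges to some $a\xi_0^2$ and the rest to some $b$. Proposition~\ref{liminf}, applied to $(\xi u_j/\xi_0,v_j)$, gives $h(\xi)\LL^n(\Om)\le a\xi^2+b$ for all $\xi$, with equality at $\xi_0$. Hence $h(\sqrt{\,\cdot\,})$ is concave.

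\emph{The pair determines $\Theta$.} Clearly $\Theta(z,M)\le\min\{\theta(z),\sigma_Mz\}$. For the reverse inequality we may assume $\sigma_\infty>0$. Take profiles of opening $z$ with $e_j+ML_j\to\Theta(z,M)$. Along a subsequence $L_j\to L$, and we extend the profiles by constants to $I=(-1,L+1)$. By Helly's theorem they subconverge to $(u,1)$, where $u$ increases by $z$ and is constant on both sides of $[0,L]$. Let $z_1$ be the sum of the jumps of $u$. We use Proposition~\ref{liminf} on $I$, the bounds $h(\xi)+M\ge\sigma_M\xi$ and $\sigma_\infty\ge\sigma_M$, and the subadditivity of $\theta$. They give
\[
 \Theta(z,M)\ge E(u;I)+ML\ge\sigma_M(z-z_1)+\theta(z_1)\ge\min\{\sigma_Mz,\theta(z)\},
\]
where the last step holds by concavity in $z_1\in[0,z]$.

\emph{Parts 1 and 2.} The functional $F_{h,\theta}$ determines $(h,\theta)$, as one sees on affine functions and on multiples of the characteristic function of a half-space. So if $F_j$ $\Gamma$-converges, all convergent subsequences of $(\Theta_j)$ have the same limit, and \eqref{crit} holds by \eqref{hprop}. Conversely, if \eqref{crit} holds for an admissible pair, then \eqref{htheta} returns this pair, by \eqref{dual} and the equality of the two slopes.

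\emph{Part 3.} If $\sigma_\infty=0$, take $f_\eps=0$ and $c_\eps=1$. Otherwise let $c_\eps=\frac12\sup\theta$ if this is finite, and $c_\eps=1/\eps$ if not. With $V_\eps(t)=c_\eps(1-t)/\eps$ and $\psi_\eps(p)=c_\eps p$ we have $w_\eps=c_\eps$ and $\rho_\eps=\eps V_\eps$, so \ref{H2} and \ref{H3} hold. Also $B_\eps=2c_\eps(1-s_\eps)$, whence
\begin{equation}\label{TV}
 \Theta_\eps(z,M)=\min_{0\le t\le1}\bigl(2c_\eps(1-t)+z\,\Sigma_\eps(t,M)\bigr).
\end{equation}
Define the non-increasing functions
\[
 a(m)=\sup_{\xi>0}\frac{(h(\xi)-m)\vee0}{\xi^2},\qquad T_\eps(b)=\sup_{z\ge\eps}\frac{(\theta(z)-b)\vee0}{z}.
\]
They are convex and lower semi-continuous. Thus they are continuous on $[0,\infty)$, unless $\theta$ and $T_\eps$ are infinite. With $m=V_\eps(t)$ and $b=2c_\eps(1-t)=2\eps m$, set
\[
 f_\eps(t)=\min\Bigl\{a(m),\frac{T_\eps(b)^2}{4m}\Bigr\}.
\]
Since $T_\eps(0)>0$, this function is continuous. It is non-decreasing and bounded by $a(0)<\infty$. By \eqref{TV}, $\Theta_\eps(z,M)$ is the smaller of
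\[
 \inf_{0\le m\le c_\eps/\eps}\Bigl(2\eps m+2z\sqrt{a(m)(M+m)}\Bigr),\qquad
 \inf_{0<b\le2c_\eps}\Bigl(b+zT_\eps(b)\sqrt{1+2\eps M/b}\Bigr).
\]
The concavity of $h(\sqrt{\,\cdot\,})$ gives $h(\xi)=\inf_{m\ge0}(a(m)\xi^2+m)$. Hence $\sigma_M(h)=\inf_m2\sqrt{a(m)(M+m)}$, and the first expression tends to $\sigma_M(h)z$. The second is at least $\theta(z)$ once $\eps\le z$. If $\theta$ is finite, let $y\mapsto b_0+\tau y$ be a tangent to $\theta$ at $z$. Then $0\le b_0\le\theta(z)$, and $T_\eps(b)\le\tau$ for $b\ge b_0$. Taking $b=b_0$, or $b$ small if $b_0=0$, shows that the second expression tends to $\theta(z)$. This is \eqref{crit}.
\end{proof}

\section{Examples}\label{examples}

\subsection*{The functionals of Belz and Bredies}
In \cite{BB}, $f_\eps=f+\eta_\eps$, and the potential is a continuous composition $\varphi_\eps\circ W_\eps$ satisfying \ref{H2}. It is assumed there that $\varphi_\eps^*\le\psi_\eps$, that $c_\eps$ and $\int_0^1W_\eps\dd t$ have the same finite limit $c_0>0$, and that $\psi_\eps(0)$, $\varphi_\eps(W_\eps(1))$ and $\eta_\eps\varphi_\eps(W_\eps(0))$ tend to $0$.

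Since $\varphi_\eps\ge-\psi_\eps(0)$ and $\psi_\eps\ge0$, we may pass to $V_\eps=(\varphi_\eps\circ W_\eps-\varphi_\eps(W_\eps(1)))\vee0$ and to $(\psi_\eps-\psi_\eps(0))\vee0$ with a uniformly vanishing error. For small $\eps$, Fenchel's inequality gives $W_\eps\le w_\eps(1+V_\eps)\le c_\eps$. So $\gamma_\eps\to2c_0$, while $\kappa_\eps^2\le4\eta_\eps V_\eps(0)\to0$. Thus \cite[Theorem~3.2]{BB} is a case of Corollary~\ref{corfix}.

In general the surface constant is not $2\lim c_\eps$. For $V_\eps(t)=(1-t)/\eps$ and $\psi_\eps(p)=(\sqrt{1+\eps^2p^2}-1)/\eps$ we have $c_\eps=1$, but $w_\eps(1+V_\eps(t))\to\sqrt{1-t^2}$, so that $\gamma=\pi/2$.

\subsection*{Cohesive models}
The functionals of \cite[Theorem~1.1]{ACF1} satisfy Assumption~\ref{ass}: $f_\eps$ is bounded, $\omega$ is continuous and vanishes only at $0$, and $w_\eps(1+V_\eps)=\sqrt{4\eps+\omega(1-\cdot)}$ is bounded. That theorem establishes their $\Gamma$-convergence for $n=1$. Since $\Theta_\eps$ does not depend on $n$, Theorem~\ref{thm} extends it to scalar functions in every dimension, for linear and superlinear cohesive laws alike. It also shows that the surface density is always concave, without the additional conditions used in \cite{ACF2}.

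\subsection*{Necessity of the hypotheses}
Without \ref{H2} the limit may be finite for $v\ne1$; take $V_\eps=\psi_\eps=0$. The other two conditions cannot be omitted either.

For \ref{H3}, let $\Om$ be connected, $V_\eps(t)=(1-t)/\eps$, $\psi_\eps(p)=p/\eps^2$ and $f_\eps=1+((1-V_\eps)\vee0)$. Along a sequence of bounded energy, $V_\eps(v_\eps)$ is bounded in $L^1$ and has variation $O(\eps)$, so it subconverges to a constant. Minimizing over this constant, the $\Gamma$-limit at an affine function of slope $\xi$ is $\LL^n(\Om)\min\{2\xi^2,\xi^2+1\}$. This is not convex in $\xi$.

For \ref{H1}, let $\Om=(-1,1)^2$, $V_\eps(t)=(1-t)^2/(4\eps)$, $\psi_\eps(p)=\eps p^2$ and $f_\eps(t)=t^2+\eps^{-2}b(t)$. Here $0\le b\in C_c((0,1))$ and $b=1$ on $[\frac13,\frac23]$. Let $(u_\eps,v_\eps)\to(u,1)$ have bounded energy, with $u$ bounded and, after truncation, $u_\eps$ uniformly bounded. Let $\chi$ be smooth, with $\chi=0$ on $[0,\frac13]$ and $\chi=1$ on $[\frac23,1]$.

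By the coarea formula there are $t_\eps\in(\frac16,\frac13)$ such that the sets $\{v_\eps>t_\eps\}$ have bounded perimeter. Ambrosio's compactness theorem \cite[Theorems~4.7 and~4.8]{AFP}, applied to $u_\eps\mathbf 1_{\{v_\eps>t_\eps\}}$, gives $\chi(v_\eps)\nabla u_\eps\rightharpoonup\nabla u$ in $L^2$. The curl of this field is $\chi'(v_\eps)\nabla v_\eps\times\nabla u_\eps$, whose $L^1$-norm is $O(\eps^{-1/2}\cdot\eps)$. So the approximate gradient $\nabla u$ is curl-free, and the lower $\Gamma$-limit is infinite at $x_1\mathbf 1_{\{x_2>0\}}$. On the other hand, the upper $\Gamma$-limit is finite at $\mathbf 1_{\{x_2>0\}}$, by the usual construction with $v_\eps=0$ on $\{|x_2|<\eps\}$. No $F_{h,\theta}$ has both properties.

\appendix
\section{Auxiliary statements}

The density theorems in \cite{CT,CFI23} concern gradients in $L^p$, whereas $h$ need not have power growth. We therefore prove the version we need. The method is that of \cite{Cha,CFI23}: interpolation on a randomly shifted grid, with jumps inside the simplices, and reflection near the main part of the jump set.

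\begin{lemma}\label{density}
Let $h$ be convex with $h(0)=0$ and $0\le h(2\xi)\le4h(\xi)<\infty$. Let $\theta$ be concave and non-decreasing with $\theta(0)=0$, and let $\lim_{\xi\to\infty}h(\xi)/\xi=\lim_{z\to0}\theta(z)/z=\sigma_\infty>0$. For every $u\in\BV(\Om)\cap L^\infty(\Om)$ there are $u_k\in\PP$ with $u_k\to u$ in $L^1(\Om)$ and $\limsup_kE(u_k;\bar\Om)\le E(u;\Om)$.
\end{lemma}

\begin{proof}
Assume $E(u;\Om)<\infty$. By local bi-Lipschitz reflections and a partition of unity, extend $u$ to a bounded, compactly supported function in $\BV(\R^n)$ with $|\D u|(\partial\Om)=0$. The doubling property of $h$ and the subadditivity of $\theta$ give $E(u;\R^n)<\infty$. Let $K=\|u\|_\infty$, and consider the finite measures
\[
 \mu^d=h(|\nabla u|)\LL^n+\sigma_\infty|\D^cu|,\qquad
 \mu^j=\begin{cases}\sigma_\infty[u]\,\HH^{n-1}\llcorner S_u&\text{if }\sigma_\infty<\infty,\\
 \theta([u])\,\HH^{n-1}\llcorner S_u&\text{if }\sigma_\infty=\infty.\end{cases}
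\]
Constants $c$ depend only on $n$.

\emph{Step 1.} We show that for every compact set $Z$ there are $u_k\in\PP$ with $|u_k|\le K$, $u_k\to u$ in $L^1$ and
\begin{equation}\label{rough}
 \limsup_kE(u_k;Z')\le\mu^d(Z')+c\,\mu^j(Z)\quad\text{for all compact }Z'\subset Z.
\end{equation}
Suppose first that $\sigma_\infty<\infty$. Then $h(\xi+\xi')\le h(\xi)+\sigma_\infty\xi'$. By Jensen's inequality, the mollification of $u$ at scale $\delta$ has energy at most $(\mu^d+\mu^j)(Z'_\delta)$ on $Z'$. Piecewise affine interpolants of the mollifications on sufficiently fine meshes satisfy \eqref{rough}.

Now let $\sigma_\infty=\infty$, so that $\D^cu=0$. Take a periodic triangulation with vertex set $\mathbb Z^n$ and map it by $x\mapsto\delta(x+y)$, where $y\in[0,1)^n$. Let $\phi_q$ be the hat function of the vertex $q$. For almost every $y$, slicing gives on every edge $[p,q]$
\[
 u(q)-u(p)=a_{pq}+b_{pq},\qquad a_{pq}=\int_0^1\nabla u(p+s(q-p))\cdot(q-p)\dd s,
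\]
where $b_{pq}$ is the signed sum of the jumps of $u$ along the edge. Put $a_{pp}=b_{pp}=0$. On the cell $D_p=\{\phi_p>\phi_q\text{ for all }q\ne p\}$, define
\[
 u_\delta=u(p)+\sum_qa_{pq}\phi_q=\sum_qu(q)\phi_q-\sum_qb_{pq}\phi_q,
\]
where only $p$ and its neighbors contribute. Then $u_\delta\in\PP$.

The function $u_\delta$ jumps only on the boundaries of the cells. In a closed simplex $T$ these have measure at most $c\delta^{n-1}$, and the second formula bounds the jump by $2\max_{p,q\in T}|b_{pq}|$. By subadditivity,
\[
 \int_{S_{u_\delta}\cap T}\theta([u_\delta])\dd\HH^{n-1}\le c\,\delta^{n-1}\sum_{[p,q]\subset T}\ \sum_{x\in S_u\cap[p,q]}\theta([u](x)).
\]
We sum over the simplices meeting $Z$ and use \eqref{slicing}. It follows that the surface energy of $u_\delta$ in $Z$ has mean value over $y$ at most $c\,\mu^j(Z_{c\delta})$.

On $T$ we have $\sum_q(q-p)\otimes\nabla\phi_q=\mathrm{Id}$. So for $x\in T\cap D_p$ the first formula gives
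\[
 |\nabla u_\delta(x)-\nabla u(x)|\le c\sum_{q\in T}\int_0^1|\nabla u(p+s(q-p))-\nabla u(x)|\dd s.
\]
By Jensen's inequality and the doubling property, the mean value over $y$ of $\int h(|\nabla u_\delta-\nabla u|)\dd x$ is at most
\[
 c\sup_{|x_0|\le c\delta}\int h(|\nabla u(x+x_0)-\nabla u(x)|)\dd x.
\]
This tends to $0$ with $\delta$, as one sees by approximating $\nabla u$ by continuous fields with compact support. Likewise, the mean value of $\|u_\delta-u\|_1$ is at most $c\sup_{|x_0|\le c\delta}\|u(\cdot+x_0)-u\|_1+c\delta\|\nabla u\|_1$, which also tends to $0$.

Choose $y$ such that each of these three quantities is at most four times its mean value. For $0<\lambda<1$ we have
\[
 h(\xi+\xi')\le(1-\lambda)h\bigl(\xi/(1-\lambda)\bigr)+\lambda h(\xi'/\lambda).
\]
Letting $\delta\to0$ and then $\lambda\to0$ gives $\limsup_\delta\int_{Z'}h(|\nabla u_\delta|)\dd x\le\mu^d(Z')$. Truncation at $K$ now yields \eqref{rough}.

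\emph{Step 2.} If $\HH^{n-1}(S_u\cap\Om)=0$, Step 1 with $Z=\bar\Om$ proves the lemma. Otherwise $\theta$ is finite. Given $\lambda>0$, choose $z_0>0$ such that $J=\{x\in S_u\cap\Om:[u](x)>z_0\}$ satisfies $\mu^j(\bar\Om\setminus J)\le\lambda$. Then $H=\HH^{n-1}(J)<\infty$. Choose an open set $U$ with $J\subset U\subset\Om$ and $(\LL^n+\mu^d)(U)\le\lambda$, and let $0<\eta<1/8$.

For $x\in J$, let $Q$ be a closed cube with center $x$, side $r$ and an edge parallel to $\nu_u(x)$. Denote its two halves by $Q^\pm$, and let
\[
 R(t)=\{y\in\operatorname{int}Q:|(y-x)\cdot\nu_u(x)|<tr\}.
\]
Rectifiable measures have flat blow-ups almost everywhere \cite[Theorem~2.83]{AFP}. So for $\HH^{n-1}$-almost every $x\in J$ and all small $r$ we have $Q\subset U$ and
\begin{gather*}
 r^{n-1}\le2\HH^{n-1}(J\cap Q),\qquad\theta([u](x))r^{n-1}\le(1+\eta)\int_{S_u\cap Q}\theta([u])\dd\HH^{n-1},\\
 \mu^j(Q\setminus R(\eta))\le\eta r^{n-1},\qquad\int_{Q^\pm}|u-u^\pm(x)|\dd y\le\eta^2r^n.
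\end{gather*}
By Morse's covering theorem \cite[Theorem~1.147]{FL}, such a fine cover by centered cubes has a disjoint countable subfamily covering $\mu^j$-almost all of $J$. Take finitely many of these cubes $Q_i$ with $\mu^j(J\setminus\bigcup Q_i)\le\lambda$. Then $\sum r_i^{n-1}\le2H$, and the compact set $Z=\bar\Om\setminus\bigcup R_i(\eta)$ satisfies $\mu^j(Z)\le2\lambda+2\eta H$. Let $u_k$ be given by Step 1 for this $Z$.

\emph{Step 3.} In $Q_i$ use coordinates $(y',y_n)$ centered at $x_i$, with last axis $\nu_u(x_i)$. For large $k$, Fubini's theorem provides $t\in(\eta,2\eta)$, depending on $i$ and $k$, such that the sections $y_n=\pm2tr_i$ of $Q_i$ carry no surface energy of $u_k$ and
\[
 \int|u_k(y',\pm2tr_i)-u^\pm(x_i)|\dd y'\le c\eta r_i^{n-1}.
\]
Define $\tilde u_k\in\PP$ by
\[
 \tilde u_k(y',y_n)=u_k(y',\pm2tr_i-y_n)\quad\text{in }R_i(t)\cap Q_i^\pm,
\]
and $\tilde u_k=u_k$ elsewhere. Then $\|\tilde u_k-u_k\|_1\le2K\lambda$.

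The reflected parts come from $Z\cap Q_i$, and no jump occurs on the top and bottom of $R_i(t)$. The lateral boundary costs at most $c\eta\,\theta(2K)r_i^{n-1}$. By Jensen's inequality and \eqref{conc}, the middle section costs at most
\[
 \theta([u](x_i)+c\eta)\,r_i^{n-1}\le(1+c\eta/z_0)\,\theta([u](x_i))\,r_i^{n-1}.
\]
Using \eqref{rough} for $Z'=Z$ and for $Z'=Z\cap\bigcup Q_i$, we arrive at
\begin{multline*}
 \limsup_kE(\tilde u_k;\bar\Om)\le\mu^d(\Om)+c\lambda+c\eta H\bigl(1+\theta(2K)\bigr)\\
 +(1+c\eta/z_0)(1+\eta)\int_{S_u\cap\Om}\theta([u])\dd\HH^{n-1}.
\end{multline*}
Letting $\eta\to0$ and then $\lambda\to0$, a diagonal argument completes the proof.
\end{proof}

\end{document}
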